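\documentclass[prl,twocolumn,groupedaddress]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Recovery of the Dipole Gap in Glasses after Sudden and Swept Bias Pulses}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A bias pulse leaves a cold glass with an excess dielectric constant, whose decay time $\tau_0$ has been used to identify how tunneling states (TSs) relax. We solve the pair kinetics of the dipole gap for an arbitrary pulse shape. For a sudden pulse of duration $t_{\rm w}$ and energy $\Phi$, one-phonon relaxation gives $\tau_0\sim t_{\rm w}(\Phi/k_{\rm B}T)^{1/6}$, not $t_{\rm w}\Phi/k_{\rm B}T$. With the parameters of mylar this is $0.6$ to $2.3\,t_{\rm w}$ instead of $73\,t_{\rm w}$. The observation $\tau_0\simeq t_{\rm w}$ therefore does not establish that relaxation is mediated by interactions. For finite sweeps, including Landau-Zener transitions, we obtain the dependence on observation, waiting and sweep time at large $\ln(\Phi/k_{\rm B}T)$.
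\end{abstract}

\maketitle

\def\tw{t_{\rm w}}
\def\ts{t_{\rm s}}
\def\de{\delta\epsilon/\epsilon}
\def\hf{\tfrac12}

Below about 1~K, glasses owe their thermal and dielectric behavior to tunneling states (TSs)~\cite{Zel71}. The tunneling model~\cite{Phi72} treats them as two-level systems with asymmetry $\Delta$, tunneling splitting $\Delta_0$, energy $E=\sqrt{\Delta^2+\Delta_0^2}$ and density $P_0\,d\Delta\,d\Delta_0/\Delta_0$. Their resonant response contributes $C\int (dE/E)\tanh(E/2T)$ to the relative dielectric constant, where $C$ is a material constant and $k_{\rm B}=1$.

The TSs interact with a coupling of mean magnitude $U_0/r^3$, where $P_0U_0\ll1$. One consequence is that a step in the bias field raises the dielectric constant, which then relaxes logarithmically~\cite{Sal94}. This is understood as the formation of a dipole gap~\cite{Car94,Bur95}: slow TSs orient themselves so as to push their fast partners to higher energies.

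Ludwig, Nalbach, Rosenberg and Osheroff~\cite{Lud03} applied a field $F$ to mylar for a waiting time $\tw$, with linear sweeps of duration $\ts$, and followed the excess $\de$ for a time $t$ afterwards. They used the relaxation rate
\begin{equation}
\tau^{-1}=\Delta_0^2\left[\gamma_0E\coth(E/2T)+\alpha_0T/E^2\right],
\label{rate}
\end{equation}
the sum of a one-phonon term~\cite{Jac72} and an interaction mediated term~\cite{Bur94}. With $\Phi=pF$ for dipole moment $p$, and $A_0=\pi CP_0U_0/3$, their model reads
\begin{equation}
\frac{\delta\epsilon}{\epsilon}\simeq A_0\ln^2\frac{\Phi}{T}\,\ln\frac{\tau_0}{t},\qquad
\frac{\tau_0}{\tw}=\frac{\tau(E=T)}{\tau(E=\Phi)} .
\label{old}
\end{equation}
Phonons alone would then give $\tau_0\simeq73\,\tw$ at 10~mK, where $\Phi/T\simeq160$. The measured $\tau_0\simeq\tw$ was the principal evidence that the second term of (\ref{rate}) dominates below 50~mK. Data at short $\tw$ were attributed, qualitatively, to non-adiabatic driving.

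Later work extended the experiments and proposed an additional structural process~\cite{Lud03b,Nal04}. Amir, Oreg and Imry~\cite{Ami12} described one of the mylar curves by $\ln(1+\tw/t)$, assuming that the bias leaves all rates unchanged. Asban {\it et al.}~\cite{Asb17} treated interacting TSs in mean field theory close to equilibrium. Sweeps have also been studied for resonant pairs~\cite{Nal03} and for microwave loss~\cite{Bur13}.

Here we derive the recovery after a strong pulse from the kinetic equation. We confirm the amplitude in (\ref{old}), replace its decay time, and include the sweeps. The main results are (\ref{exact}), (\ref{sudden}) and (\ref{swept}).

As in Burin's theory~\cite{Bur95} and its analog for hopping insulators~\cite{Bur10}, we consider a fast TS, the probe, and a slow neighbor with tunneling splitting $\sqrt y$:
\begin{align}
H={}&\hf\left[\Delta+\phi_1\xi-\hf U(1-s_z)\right]\sigma_z+\hf\Delta_0\sigma_x\nonumber\\
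&+\hf(\Delta'+\phi_2\xi)s_z+\hf\sqrt y\,s_x .
\end{align}
The Pauli matrices $\sigma$ and $s$ refer to probe and neighbor, $\phi_i={\bf p}_i\cdot{\bf F}$, and $\xi(t)$ is the applied fraction of the bias. Three assumptions define the model.
(i) Pairs contribute additively, which is the first order in $P_0U_0$. The dipoles are isotropic and uncorrelated with $U$, as is appropriate for elastic coupling.
(ii) The probe is in thermal equilibrium for the momentary value $s=\pm$ of $s_z$.
(iii) The neighbor starts in equilibrium and flips incoherently with golden rule rates~\cite{footnote1}.

A probe of asymmetry $\Delta$ has the free energy $f(\Delta)=-T\ln[2\cosh(E/2T)]$. If the state $s=+$ lies a free energy $h$ above $s=-$ at zero field, then under bias the difference is $h(\xi)=h+\phi_2\xi-q(\xi)$, with
\begin{align}
q(\xi)={}&f(\Delta)-f(\Delta-U)\nonumber\\
&-f(\Delta+\phi_1\xi)+f(\Delta+\phi_1\xi-U).
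\label{q}
\end{align}
By detailed balance the probability $P$ of $s=+$ obeys $\dot P=-yR\,(P-n)$, where $n=1/(1+e^{h(\xi)/T})$ and
\begin{equation}
R=\sum_{s,i,j}\varrho_{si}\,|\langle -s,j|s,i\rangle|^2\frac{\Gamma(\omega)}{1+e^{-\omega/T}} .
\label{R}
\end{equation}
Here $|s,i\rangle$ are the two eigenstates of the probe at given $s$, $\varrho_{si}$ are their thermal weights, and $\omega$ is the energy released in the transition. We write (\ref{rate}) as
\begin{equation}
\Gamma(\omega)=\gamma_0\,\omega\coth\frac{\omega}{2T}+\frac{\alpha_0T}{\omega^2+(\hbar\alpha_0T)^2}.
\label{Gamma}
\end{equation}

The Lorentzian has the weight $\pi/\hbar$ of a zero-phonon line for every $\alpha_0$. An isolated TS swept through it flips with probability $\hf[1-\exp(-\pi y/\hbar|\dot h|)]$, the known Landau-Zener result for strong dephasing~\cite{Kay84}. By ``phonons only'' we mean $\alpha_0\to0$, when the line becomes $(\pi/\hbar)\delta(\omega)$. The measuring field $F_{\rm AC}$ spreads the line over sidebands of the same total weight~\cite{Tie63}, and so drops out for $pF_{\rm AC}\ll T$.

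We now sum over pairs. The neighbors are distributed as $(4\pi/3)P_0U_0\,dh\,(dU/U^2)\,dy/2y$, where reversing $\sigma_z$ lets us take $U>0$. Reversing $s_z$ shows that the responses of the probe in $s=+$ and $s=-$ contribute equally, so we count the former twice:
\begin{equation}
\frac{\delta\epsilon}{\epsilon}=4A_0\int_0^\infty\frac{dE}{E}\tanh\frac{E}{2T}\int_0^\infty\frac{dU}{U^2}\,\langle S\rangle ,
\label{sum}
\end{equation}
with $S=\int dh\,X$ and $X=\int_0^\infty(P-n)\,dy/y$. In the average, $\Delta/E$ and $\phi_2/\Phi$ are uniform on $(-1,1)$. The variable $\nu=\phi_1/\Phi$ has density $3\nu^2/2$, because the measuring field is parallel to the bias.

Let $\Lambda(t')=\int_{t'}^tR\,dt''$. The kinetic equation gives $P-n=-\int dn(t')\,e^{-y\Lambda(t')}$. After the pulse $\int dn=0$, so the integral over $y$ is of Frullani's type, and
\begin{equation}
X=\int dn(t')\,\ln\Lambda(t') .
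\label{exact}
\end{equation}
Equations (\ref{sum}) and (\ref{exact}) solve the model exactly for every pulse shape and every $\Gamma$. They show that $\de$ is unchanged when $t$, $\tw$ and $\ts$ are multiplied by a common factor.

We first take a sudden pulse, the case for which (\ref{old}) was derived. Put $x=t/\tw$, $q=q(1)$ and $u=\phi_2-q$, and let $R_0$ and $R_1$ be the values of $R$ without and with bias. Then $X=[n(h+u)-n(h)]\ln(1+R_1/xR_0)$. The square bracket integrates to $-u$, and therefore
\begin{gather}
\langle S\rangle=\langle q\rangle\ln(1/x)+\langle\tilde S\rangle,\label{split}\\
\tilde S=\int dh\,[n(h+u)-n(h)]\ln(x+R_1/R_0).\nonumber
\end{gather}

This already shows why the decay time in (\ref{old}) fails. Suppose, as is done there, that a TS relaxes at a rate set by its own energy, so that $R_0=\Gamma(h)$ and $R_1=\Gamma(h+u)$. The reflection $h\to-h-u$ preserves $n(h+u)-n(h)$ and inverts $R_1/R_0$. Hence $\tilde S\to0$ as $x\to0$, and {\it $\tau_0=\tw$ exactly, for any even $\Gamma$ and any temperature}. Equation (\ref{old}) counts only neighbors that the bias takes from energy $T$ to $\Phi$. Each has a counterpart that is taken from $\Phi$ to $T$.

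Any deviation from $\tau_0=\tw$ is thus due to the probe transitions and overlaps in (\ref{R}). We evaluate it for large
\begin{equation}
L=\ln(2e^{\gamma_E}\Phi/\pi T)\simeq\ln(1.13\,\Phi/T),
\end{equation}
where $\gamma_E$ is Euler's constant. With $z=\ln(\Phi/E)$,
\begin{equation}
\int_0^\Phi\frac{dE}{E}\tanh\frac{E}{2T}\,z^j=\frac{L^{j+1}}{j+1}+O(L^{j-1}).
\label{moments}
\end{equation}
It suffices to find the $U$ integral for $T\ll E\ll\Phi$, where $f=-E/2$. Probes with $E\lesssim T$ have the same leading power of $z$, and those with $E\gtrsim\Phi$ add a bounded amount. The integral converges at small $U$, since $\langle S\rangle$ is even in $U$ and vanishes at $U=0$.

For $U\ll|\phi_1|$ the last two terms of (\ref{q}) give $\pm U/2$ and average out. Integration over $\Delta/E$ then yields $\langle q\rangle=Q$, where
\begin{equation}
Q=\begin{cases}U^2/6E,&U<E,\\ (U-E)/2+E^2/6U,&U>E.\end{cases}
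\end{equation}
For $U\gg E$, $q=[\phi_1]$, where the brackets denote clipping to the interval $(0,U)$. Its average is $U/2-U^4/8\Phi^3$ for $U<\Phi$ and $3\Phi/8$ beyond. Matching the two forms gives $\int\langle q\rangle\,dU/U^2=z/2+1/12$. The coefficient of $\ln(1/x)$ in $\de$ is
\begin{equation}
A=A_0\left[L^2+L/3+O(1)\right],
\label{A}
\end{equation}
whose leading term is that of (\ref{old}).

Next we compute $\tilde S$ for phonons only, starting with $U,E\ll|\phi_1|,|\phi_2|$. The biased probe is then localized in the same well for both $s$, so $R_1=\gamma_0|h+u|$. If $R_0$ were $\gamma_0|h|$, we would have $\tilde S=-u\psi$, with
\begin{equation}
\psi(x)=\int_0^1\ln\Big(x+\frac{1-\eta}{\eta}\Big)d\eta=\frac{x\ln x}{x-1}.
\end{equation}
However, a flip at zero field can excite the probe. Because $\Gamma$ is linear and the overlaps sum to one, $R_0=\gamma_0(|h|-\lambda_\pm)$ for $\pm h\gg U,E$. The mean energies left in the probe are
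\begin{align}
\lambda_+&=f(\Delta)-f(\Delta-U)-Uf'(\Delta),\nonumber\\
\lambda_-&=f(\Delta-U)-f(\Delta)+Uf'(\Delta-U).
\end{align}
Thus $\langle\lambda_+-\lambda_-\rangle=2Q-U\,dQ/dU$, which equals $(U-E)^2/2U$ for $U>E$ and zero otherwise.

Choose $M$ with $U,E\ll M\ll|\phi_2|$. To first order in $\lambda_\pm$, the range $|h|>M$ adds to $\tilde S$
\[
\pm\lambda_\pm\int_{M/|\phi_2|}^1\frac{(1-\eta)\,d\eta}{\eta(1-\eta+x\eta)}\simeq\pm\lambda_\pm\Big[\ln\frac{|\phi_2|}{M}-\psi\Big],
\]
with the upper sign for $\phi_2<0$. The range $|h|<M$ adds a term independent of $\Phi$, which we need only for $U\gg E$. There $\lambda_-=O(E)$ and $\lambda_+=(1-c)U$, where the squared ground state overlap $c=(1-\Delta/E)/2$ is uniform on $(0,1)$. The rate is $R_0=c\gamma_0h$ for $0<h<U$ and $\gamma_0(h-\lambda_+)$ for $h>U$, so that
\[
-\int_0^M\ln\frac{R_0}{\gamma_0h}\,dh=\lambda_+\Big[\ln\frac MU+1-\ln c\Big].
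\]
Using $\langle\ln|\phi_2|\rangle=\ln\Phi-1$ and $\langle(1-c)(1-\ln c)\rangle=5/4$, we find for $U>E$
\begin{equation}
\langle\tilde S\rangle\simeq Q\psi+\frac{(U-E)^2}{4U}\Big[\ln\frac\Phi U-1-\psi\Big]+\frac{5U}{8}.
\label{St}
\end{equation}
The remainder grows at most as $E\ln(U/E)$. Like the range $U<E$, it contributes $O(1)$ to the $U$ integral, which becomes
\begin{equation}
\frac{z\psi}{2}+\frac{z^2-3z}{8}-\frac{z(1+\psi)}{4}+\frac{5z}{8}=\frac{z^2}{8}+\frac{z\psi}{4}
\label{Iz}
\end{equation}
up to $O(1)$.

The pairs excluded so far form a fraction of order $\min[1,\max(U,E)/\Phi]$. They add only $O(1)$ to (\ref{Iz}), unless $\ln(R_1/R_0)$ is of order $z$. That happens for $0<\phi_1<U$, when the biased probe prefers opposite wells for the two values of $s$. If also $-\phi_1<h+u<U-\phi_1$, the neighbor can release energy only by flipping together with the probe. For the relevant $U\sim\Phi$ this gives $R_1/R_0\sim e^{-2z}$.

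The integral of $n(h+u)-n(h)$ over this interval is $\phi_1-[\phi_2]$. Its average, restricted to $0<\phi_1<U$, is $(\Phi/8)\{(U/\Phi)^4+(U/\Phi)^5\}$ for $U<\Phi$ and $\Phi/4$ beyond. Integration with $dU/U^2$ gives $31/96$. For $x<1$ these pairs therefore add $-\frac{31}{96}\min\{\ln(1/x),2z\}$ to (\ref{Iz}). Applying (\ref{moments}) and dividing by (\ref{A}), we obtain
\begin{align}
\frac{\de}{A}={}&\ln\frac{\tw}{t}+\frac{\psi(x)}{2}+\frac L6-\frac1{18}\nonumber\\
&-\frac{31}{24}\beta(2-\beta)+O(1/L).
\label{sudden}
\end{align}
Here $\beta$ is $\ln(\tw/t)/2L$ clipped to $(0,1)$, and the error is uniform for $x$ below any fixed bound.

If we write the early decay as $A\ln(\tau_0/t)$, then
\begin{equation}
\tau_0\simeq K\,\tw\,(\Phi/T)^{1/6},
\label{tau0}
\end{equation}
where $K$ drifts from $0.27$ at $\beta=1$ to $0.97$ at $\beta=0$. For $\Phi/T=160$ this is $0.6$ to $2.3\,\tw$, and close to $\tw$ at $t=\tw/100$. The value fitted in Ref.~\cite{Lud03} is $1.02\,\tw$. Since $L$ is only 5.2 our numbers are approximate, but the discrepancy by a factor of 73 has disappeared.

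The time $\tw\Phi/T$ has a different meaning. For $x\gg1$ the logarithm in (\ref{St}) is cut off at $|h|\sim\Phi/x$, which leaves a tail $\de\simeq A_0(L-\ln x)^3/6$. It is this tail that ends at $\tw\Phi/T$.

The decay time is also a poor measure of $\alpha_0$. For general $\Gamma$ we have $\ln(R_0/\Gamma)\simeq-\lambda_+\,d\ln\Gamma/dh$ at $h\gg U$. As $x\to0$, the leading term $(U/4)\ln(\Phi/U)$ of (\ref{St}) becomes $(U/4)\ln[\Gamma(\Phi)/\Gamma(U)]$. The replacement for (\ref{old}) is then
\begin{equation}
\ln\frac{\tau_0}{\tw}=\frac1{L^2}\int_T^\Phi\frac{dU}{U}\ln\frac UT\,\ln\frac{\Gamma(\Phi)}{\Gamma(U)}+O(1).
\label{general}
\end{equation}
Its weight vanishes at $U=T$, the energy on which (\ref{old}) relies.

The interaction term changes $\Gamma$ only below $\omega_c=(\alpha_0T/\gamma_0)^{1/3}$. For $T\lesssim\omega_c\ll\Phi$ its effect on $\langle\tilde S\rangle$ does not depend on $\Phi$. The effect is $-(3U/4)\ln(\omega_c/U)+O(U)$ for $E<U<\omega_c$, and $O(\omega_c)$ for larger $U$. With $l=\ln(\omega_c/T)$, it shifts $\ln\tau_0$ by
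\begin{equation}
-\,\frac{l^3+O(l^2+1)}{2L^2},
\end{equation}
which vanishes for strong pulses. Equation (\ref{old}) instead gives about $-3l+\ln2.2$, independent of $\Phi$.

Let us now include the sweeps, for phonons only. Put $\phi=|\phi_2|$ and $\mu=\phi/\Phi$. By (\ref{R}), a resonance of the neighbor in one direction adds $\kappa=\pi\ts/2\hbar\phi$ to $\Lambda$. We measure $\Lambda$ in units of $\kappa$ and define
\begin{equation}
t_*=\frac{\pi\ts}{2\hbar\gamma_0\Phi^2},\quad v=\mu^2\frac{t}{t_*},\quad w=\mu^2\frac{\tw+\ts}{t_*}.
\end{equation}
We assume $\ts\ll t,t_*$ and take $L$ large at fixed time ratios. Phonon relaxation then adds $w'=w|h(1)|/\phi$ to $\Lambda$ during the pulse, and $r=vR_0/\gamma_0\phi$ after it. For $|h|\sim U\ll\phi$ we have $w'=w$ and $r\sim r_U\equiv vU/\phi\ll1$.

The dominant pairs have $T\ll E\ll U\ll|\phi_1|,\phi$. For $\phi_1<0$ the probe stays in the well $\sigma_z=+$, and $h(\xi)=h+\phi_2\xi$. At a zero of $h(\xi)$ both directions are resonant, which adds 2 to $\Lambda$. Since $n=\hf$ there, half of the step in $n$ precedes the resonance and half follows it. For the two passages (\ref{exact}) gives $X=\pm X_b$, with the upper sign for $\phi_2<0$ and
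\begin{gather}
X_b=Y(r,w')-\hf\ln r,\nonumber\\
Y(r,w')=\hf\ln\frac{(r+w'+4)(r+w'+2)}{r+2}.
\label{Xb}
\end{gather}

For $\phi_1>0$ there is a window $0<\phi_1\xi<U$ in which the probe changes wells whenever the neighbor flips. Inside it, $-\to+$ is resonant at $h+\phi_2\xi=0$, and $+\to-$ at $h-U+\phi_2\xi=0$. Each adds 1 to $\Lambda$. A zero of $h(\xi)$ inside the window requires both TSs to flip, and adds only $k\sim E^2/U^2$. Ordering these events and applying (\ref{exact}) gives Table~\ref{tab}.

\begin{table}[t]
\caption{Values of $X$ for $\phi_1>0$, with $\rho=\phi/|\phi_1|$ and $m=\min(\rho,1)$. The upper block has $\phi_2<0$, the lower $\phi_2>0$. The middle column lists the weights of the resonances met as the field rises; $n$ changes at the underlined ones. Intervals with reversed ends are empty.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcl}
$h/U$ & resonances & $X$\\ \hline
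$(0,m)$ & $\underline k,1$ & $\ln(w+2)-\hf\ln[r(r+k)]$\\
$(\rho,1)$ & $\underline k$ & $\ln w-\hf\ln[r(r+k)]$\\
$(1,\rho)$ & $1,\underline k,1$ & $\ln(w+3)$\\
$(1+\rho-m,1+\rho)$ & $1,\underline k$ & $\ln(w+1)$\\
$(1+\rho,1+\phi/U)$ & $\underline 2$ & $X_b$\\ \hline
$(0,1-\rho)$ & $\underline k,\underline 2$ & $\hf\ln\frac{2(w+4)}{r(w+2)}$\\
$(1-\rho,0)$ & $1,\underline k,1$ & $-\ln(w+3)$\\
$(-\rho,m-\rho)$ & $1,\underline 2$ & $-\hf\ln\frac{(w+3)(w+5)}{3}$\\
$(1-\phi/U,-\rho)$ & $\underline 2$ & $-X_b$
\end{tabular}
\end{ruledtabular}
\end{table}

We add the four sign combinations of $\phi_1$ and $\phi_2$. The terms $\pm X_b$ cancel at order $\phi$. To find the order $U$ we compare them at equal $|h(1)|$. The value of $R_0/\gamma_0$ for $\phi_2<0$ exceeds that for $\phi_2>0$ by $2U-\lambda_+$ if $\phi_1>0$, and by $-\lambda_+$ if $\phi_1<0$. For $\phi_1>0$ its range of $|h(1)|$ is also longer by $U$. Since $\langle\lambda_+\rangle=U/2$, the $Y$ terms sum to
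\begin{equation}
UY(0,w)+Uv\int_0^1(\partial_rY)\big(v\eta,w(1-\eta)\big)\,d\eta .
\label{Ysum}
\end{equation}
The terms $\mp\hf\ln r$ give $-\hf U\ln v+(\lambda_+-\hf U)\ln(\phi/U)$, plus a constant of order $U$. The coefficient of $\ln(\phi/U)$ averages to zero.

One weak resonance has to be added to $\pm X_b$, because it competes with the small quantity $r$. Late in the return sweep the neighbor can hand its energy to the probe. If the two splittings of the probe are then $b$ and $b+U$, the weight is $k_b\sim U^2E^2/b^2(b+U)^2$, the same for both signs of $\phi_2$. For $\phi_1<0$ this occurs at $h=(1+\rho)b+U$ and at $-h=(1+\rho)b$. For $\phi_1>0$ both values of $|h|$ increase by $\rho U$. At given $b$ the two values of $R_0/\gamma_0$ thus differ by $U-\lambda_+$. Replacing $\ln r$ by $\ln(r+k_b)$ adds, for each sign of $\phi_1$,
\begin{equation}
\frac{U-\lambda_+}{2}\int_U^\phi\frac{dh}{h}\frac{k_b}{k_b+r}\simeq\frac{U-\lambda_+}{10}\ln\Big(1+\frac{k}{r_U}\Big),
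\label{weak}
\end{equation}
where we used $k_b/r\propto h^{-5}$.

Summing (\ref{Ysum}), (\ref{weak}), the $\ln r$ terms and the other rows of the table, we find
\begin{align}
\langle S\rangle=\frac U4\Big\langle&G-\hf\ln v-\frac{3-m}{2}\ln r_U\nonumber\\
&-\frac25\ln\Big(1+\frac k{r_U}\Big)+O(1)\Big\rangle,
\label{Ssw}
\end{align}
where
\begin{align}
G={}&(1-m)\ln[w(w+4)]-\hf\ln(1+v/2)\nonumber\\
&+\frac m2\ln\frac{(w+1)^2(w+2)^3(w+4)}{(w+3)(w+5)}\nonumber\\
&+\frac{v}{2(v-w)}\ln\frac{(v+2)(v+4)}{(w+2)(w+4)} .
\label{G}
\end{align}
The average over $\phi_1$ replaces $m$ by $(3\mu-\mu^3)/2$, whose mean is $5/8$.

It remains to integrate uniformly in $\ln E$ and $\ln U$ over the triangle $T<E<U<\Phi$. The mean of $\ln(\Phi/U)$ is $L/3$. The condition $k>r_U$, that is $E^2\Phi\gtrsim U^3$, holds on one third of the triangle, and the mean of $\ln(1+k/r_U)$ is $L/9+\frac13\ln(t_*/t)+{\rm const}$. The term $O(1)$ in (\ref{Ssw}) depends on the times only near the line $k=r_U$. This line and the edges of the triangle have relative weight $1/L$. The terms of order $L$ that they carry do not depend on the times, so they contribute a constant. Hence
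\begin{equation}
\frac{\de}{A}=\frac12\int_0^1G\,d\mu+\frac{373}{480}\ln\frac{t_*}{t}+\frac{253}{1440}L+B,
\label{swept}
\end{equation}
up to terms of order $1/L$, $\ts/t$ and $\ts/t_*$. We have not evaluated the pure number $B$, which cancels between curves taken at the same $F$ and $T$.

For $t,\tw\gg t_*$ the right side of (\ref{swept}) becomes
\[
\ln(\tw/t)+\psi/2+0.176\,L-0.027\ln(t/t_*)+{\rm const},
\]
close in form to (\ref{sudden}). Sweeps therefore do not restore the factor $\Phi/T$ in $\tau_0$. For $t\ll t_*$ the decay is logarithmic with slope $0.78A$, even at $\tw=0$. For $t\gg t_*,\tw$ the slope is $0.53A$.

The derivative of $\de$ with respect to $\ln\tw$ has three regimes. It equals $A$ for $\tw\gg t_*,t$, falls to $3A/16$ for $\ts\ll\tw\ll t_*$, and vanishes for $\tw\ll\ts$. The middle regime comes from the second row of the table, whose neighbors miss every strong resonance and must wait for a phonon. Ref.~\cite{Lud03} reports this sequence for $\ts=1$~s: curves shifted by $\ln\tw$ above about 3000~s, a weaker dependence below, and none for $\tw\lesssim\ts$. The typical value $\gamma_0=10^8\,{\rm K^{-3}s^{-1}}$~\cite{Asb17} and $\Phi=1.6$~K give $t_*\simeq800$~s, which is the right order of magnitude.

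In the middle regime, a fit of $A\ln(\tau_0/t)$ at fixed $t$ and $\tw$ yields $\tau_0\propto\ts^{0.59}$ for $t\ll t_*$ and $\ts^{0.34}$ for $t\gg t_*$. The exponent $0.4$ found for mylar at high fields was taken as evidence for structural aging, because an exponent of 1 was expected~\cite{Lud03b}. Those data extend to $\ts>\tw$, so the comparison is rough. An exponent below 1, however, needs no new process.

We do not claim that phonons explain all of the data, or that interaction mediated relaxation is absent. Equation (\ref{tau0}) does not give the reported increase of $\tau_0$ by a factor 1.8 between 10 and 20~mK, and (\ref{swept}) does not give a decay time depending on $\ts/F$ alone~\cite{Lud03,Lud03b}. A decay time independent of the bias history, as reported for BK7~\cite{Lud03b}, is excluded by the scaling that follows from (\ref{exact}). An absolute comparison with swept pulses would require $B$ and the corrections in $1/L$, both determined by (\ref{sum}) and (\ref{exact}). Finally, assumption (i) requires the energy shift from all other displaced neighbors, of order $P_0U_0\Phi\ln(\tw/t)$, to be small compared with $E$. In mylar this is marginal for probes with $E\sim T$.

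In summary, we have solved the pair kinetics of the dipole gap for an arbitrary bias pulse. After a sudden pulse, rates that depend only on the energy of the relaxing TS give $\tau_0=\tw$, whatever the mechanism. For phonons, the response of the fast partner changes this only by a factor of order $(\Phi/T)^{1/6}$. A measured $\tau_0\simeq\tw$ therefore cannot identify the relaxation mechanism. Finite sweeps introduce the time $t_*$, and (\ref{swept}) describes the crossover from driving to relaxation with $t_*$ as its only adjustable time.

\begin{thebibliography}{99}
\bibitem{Zel71} R. C. Zeller and R. O. Pohl, Phys. Rev. B {\bf 4}, 2029 (1971).
\bibitem{Phi72} W. A. Phillips, J. Low Temp. Phys. {\bf 7}, 351 (1972); P. W. Anderson, B. I. Halperin, and C. M. Varma, Philos. Mag. {\bf 25}, 1 (1972).
\bibitem{Sal94} D. J. Salvino, S. Rogge, B. Tigner, and D. D. Osheroff, Phys. Rev. Lett. {\bf 73}, 268 (1994); S. Rogge, D. Natelson, and D. D. Osheroff, {\it ibid.} {\bf 76}, 3136 (1996).
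\bibitem{Car94} H. M. Carruzzo, E. R. Grannan, and C. C. Yu, Phys. Rev. B {\bf 50}, 6685 (1994).
\bibitem{Bur95} A. L. Burin, J. Low Temp. Phys. {\bf 100}, 309 (1995).
\bibitem{Lud03} S. Ludwig, P. Nalbach, D. Rosenberg, and D. Osheroff, Phys. Rev. Lett. {\bf 90}, 105501 (2003); cond-mat/0212164.
\bibitem{Jac72} J. J\"ackle, Z. Phys. {\bf 257}, 212 (1972).
\bibitem{Bur94} A. L. Burin and Yu. Kagan, JETP {\bf 79}, 347 (1994).
\bibitem{Lud03b} S. Ludwig and D. D. Osheroff, Phys. Rev. Lett. {\bf 91}, 105501 (2003); cond-mat/0305120.
\bibitem{Nal04} P. Nalbach, D. Osheroff, and S. Ludwig, J. Low Temp. Phys. {\bf 137}, 395 (2004). The text of this longer account was not available to us; our comparisons are with Refs.~\cite{Lud03,Lud03b}.
\bibitem{Ami12} A. Amir, Y. Oreg, and Y. Imry, Proc. Natl. Acad. Sci. USA {\bf 109}, 1850 (2012); arXiv:1112.3371.
\bibitem{Asb17} O. Asban, A. Amir, Y. Imry, and M. Schechter, Phys. Rev. B {\bf 95}, 144207 (2017); arXiv:1612.08452.
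\bibitem{Nal03} P. Nalbach, cond-mat/0301003.
\bibitem{Bur13} A. L. Burin, M. S. Khalil, and K. D. Osborn, Phys. Rev. Lett. {\bf 110}, 157002 (2013).
\bibitem{Bur10} A. L. Burin and A. K. Kurnosov, arXiv:1007.1043.
\bibitem{footnote1} The model omits phonon emission by the probe during the flip of the neighbor. Away from resonance its amplitude is smaller by a factor of order $\Delta_0/\omega$. Coherent crossings, or probes that do not relax during a crossing, would change the numerical coefficients in (\ref{swept}), but not (\ref{sudden}).
\bibitem{Kay84} Y. Kayanuma, J. Phys. Soc. Jpn. {\bf 53}, 108 (1984).
\bibitem{Tie63} P. K. Tien and J. P. Gordon, Phys. Rev. {\bf 129}, 647 (1963).
\end{thebibliography}

\end{document}
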